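\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Explicit Criteria for Permutation Polynomials of the Form $x^rh\left(x^{q-1}\right)$ over $\gf_{q^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Qu and Wang reduced the permutation property of $x^rh(x^{q-1})$ over $\gf_{q^2}$, for $h\in\gf_q[x]$, to that of a rational function on a subset of $\gf_q$. Their criterion leaves open when this function is a permutation. We address that question for $q$ large compared with the degrees. First, in any characteristic and for any squarefree $h\in\gf_{q^2}[x]$, we show that outside two degenerate situations $r$ must be congruent to $\deg h-1$, $\deg h$ or $\deg h+1$ modulo $q+1$. Second, we classify the permutation trinomials with coefficients $1$ in even characteristic, for arbitrary exponents. There are three infinite families and nine sporadic types. Third, we determine the possible exponents of permutation binomials, which answers a question of Hou and Pallozzi Lavorante.
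\end{abstract}

\section{Introduction}

Let $q=p^k$ with $p$ prime. A polynomial that induces a bijection of a finite field is a \emph{permutation polynomial} (PP) of that field. Sparse PPs are of interest in coding theory and cryptography, and many of the known ones have the form $f(x)=x^rh(x^{q-1})$ over $\gf_{q^2}$.

Throughout, $r>0$, $h=\sum_{i=0}^Na_ix^i\in\gf_{q^2}[x]$ with $a_0a_N\ne0$, and $h^*=\sum_{i=0}^N a_i^qx^{N-i}$. We choose an integer $s$ and define $g$ by
\begin{equation}\label{defg}
r\equiv N+s\pmod{q+1},\qquad g(x)=x^s\,\frac{h^*(x)}{h(x)}.
\end{equation}
Let $\mu_j$ be the group of $j$-th roots of unity. Work on these polynomials starts from the following lemma.

\begin{Lemma}\cite{PL,Wang,Z09,Z13}\label{basic}
The polynomial $f$ permutes $\gf_{q^2}$ if and only if $\gcd(r,q-1)=1$, $h$ has no root in $\mu_{q+1}$, and $g$ permutes $\mu_{q+1}$.
\end{Lemma}

For $h\in\gf_q[x]$, the main theorem of Li, Qu and Wang \cite{LQW} passes from $g$ to the function $R$ with $R(x+x^{-1})=g(x)+g(x)^{-1}$, which has to permute $\{x+x^{-1}:x\in\mu_{q+1}\}$. Their motivation was the growing list of permutation trinomials with coefficients $1$ in even characteristic \cite{DQ,GS,LH1,LH2,LQC,LQCL,LQLF}, most of which they rederived. The condition on $R$ must be checked separately for each $r$ and $h$, and it does not show whether the list is complete.

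Later classifications restrict the degree or the shape of $g$. Ding and Zieve treated degree at most four \cite{DZ1}, and Tang and Fan treated exceptional functions of degree five \cite{TF1}. Ding and Zieve \cite{DZ2} also settled the case where $r\equiv Q+1$ and $h$ has exponents in $\{0,1,Q,Q+1\}$, with $Q$ a power of $p$. For binomials, Hou and Pallozzi Lavorante \cite{HL} proved nonexistence for large $q$ under extra conditions on the exponents, and Tang and Fan \cite{TF2} classified the case $N=2$.

In this paper the exponents are arbitrary. Our necessary conditions assume that
\begin{equation}\label{large}
q\ge 4(N+|s|)^4 .
\end{equation}
We prove three results.
\begin{itemize}
\item If $h$ is squarefree and $h^*/h$ is not a rational function of $x^j$ for any $j>1$, then $f$ can be a PP only for $s\in\{-1,0,1\}$ (Theorem \ref{main}). There is no restriction on the coefficients, the number of terms or the characteristic.
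\item For the trinomials that motivated \cite{LQW}, the condition on $R$ can be replaced by a table with twelve rows (Theorem \ref{tri}).
\item For binomials with $h^*/h$ nonconstant, $N/\gcd(s,N)$ must be $1$, $2$ or $4$ (Theorem \ref{bin}).
\end{itemize}
The key point is that the critical points of $g$ must cluster in its fibres, whereas for sparse $h$ they tend to lie in different fibres.

Section 2 develops this idea and proves the general theorem. Sections 3 and 4 treat trinomials and binomials. Section 5 compares the results with the literature, and Section 6 concludes.

\section{A ramification method for permutation polynomials over $\gf_{q^2}$}

Let $K=\overline{\gf}_q$ and $\sigma(x)=x^{-q}$. The fixed points of $\sigma$ on $\PP^1(K)$ form $\mu_{q+1}$, and $g$ commutes with $\sigma$. Conjugation by $(\beta x-\beta^q)/(x-1)$, where $\beta\in\gf_{q^2}\setminus\gf_q$, turns $\sigma$ into $x^q$ and $g$ into an element of $\gf_q(x)$ \cite{Z13}.

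Suppose that $g$ is separable of degree $n\ge2$. The curve $\X:g(x)=g(y)$ in $\PP^1\times\PP^1$ is reduced. Its irreducible components are the diagonal and curves $C_i$ of bidegree $(n_i,n_i)$, with $\sum n_i=n-1$. We call $g$ \emph{exceptional} if $\sigma$, acting on both coordinates, fixes no $C_i$. In that case $n_i\le(n-1)/2$ for all $i$. The next lemma and the dictionary after it are standard \cite{Cohen,GMS,GTZ}.

\begin{Lemma}\label{weil}
If $g$ permutes $\mu_{q+1}$ and $q\ge4n^4$, then $g$ is exceptional.
\end{Lemma}
\begin{proof}
The curve $C_i$ has arithmetic genus $(n_i-1)^2$. If $\sigma$ fixes it, the Weil bound for singular curves \cite{AP} gives at least $q+1-2(n_i-1)^2\sqrt q>2n_i$ points in $\mu_{q+1}^2$. At most $2n_i$ of them are on the diagonal.
\end{proof}

In coordinates where $g\in\gf_q(x)$, let $\Omega$ be the set of roots of $g(x)=t$, with $t$ transcendental. Let $\widehat G$ and $G$ be the Galois groups over $\gf_q(t)$ and $K(t)$, and let $\mathcal F\subset\widehat G$ be the Frobenius coset of $G$. The $G$-orbits on $\Omega^2$, called \emph{orbitals}, correspond to the components of $\X$, and $\mathcal F$ permutes them as $\sigma$ does. An inertia group $J$ at a point has one orbit $O_\alpha$ on $\Omega$ for each $\alpha$ in the fibre, and $|O_\alpha|$ is the ramification index $e_\alpha$. The $J$-orbits on $O_\alpha\times O_\beta$ correspond to the branches of $\X$ at $(\alpha,\beta)$.

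Let $d_\alpha$ be the different exponent, so that $d_\alpha\ge e_\alpha-1$ and $\sum d_\alpha=2n-2$. We say that $\alpha$ and $\beta$ are \emph{linked}, written $\alpha\sim\beta$, if $\X$ has at least two branches at $(\alpha,\beta)$. This forces $g(\alpha)=g(\beta)$ and $\gcd(e_\alpha,e_\beta)>1$. A critical point, that is, one with $e_\alpha>1$, is linked to itself. We call it \emph{isolated} if it is linked to no other point. Put
$$W(\beta)=\sum_{\alpha\sim\beta}e_\alpha,$$
and let $I(\alpha,\beta)=I(\beta,\alpha)$ be the sum of the intersection numbers over all ordered pairs of distinct branches at $(\alpha,\beta)$.

Part (a) below adapts the B\'ezout argument of Janwa, McGuire and Wilson \cite{JMW}. Part (b) is in the spirit of Jordan's theorem on primitive groups containing a cycle.

\begin{Prop}\label{key}
Let $g$ be separable and exceptional of degree $n\ge2$.
\begin{enumerate}[(a)]
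\item We have $I(\alpha,\beta)\le e_\alpha d_\beta$ and $\sum_{\alpha\sim\beta}I(\alpha,\beta)\ge(n-1)(n+3)$, the sum being over ordered pairs. Hence some critical point $\beta$ has $W(\beta)\ge(n+3)/2$.
\item If $\beta$ is isolated of index $e$, then $e\mid n$. Suppose that $\beta'\ne\beta$ is also isolated of index $e$, as $\sigma\beta$ is when $\beta\notin\mu_{q+1}$. Then $p\nmid e$, there is no third such point, and $g\in K(\rho^e)$, where $\rho$ has degree one with zero $\beta$ and pole $\beta'$.
\item If there are only two curves $C_i$, then $W(\beta)\ge(n+3)/2$ for every critical point $\beta$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) In local coordinates write $F=g(x)-g(y)=\prod F_j$ with $F_j$ irreducible. Modulo $F_j$, the derivative $\partial F/\partial y$ is a multiple of $F/F_j$. So $I(\alpha,\beta)$ is at most the intersection number of $F$ and $g'(y)$, which is $e_\alpha d_\beta$. Summing B\'ezout's theorem over ordered pairs of distinct components, including the diagonal, gives
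$$\sum I(\alpha,\beta)\ge2\Big(n^2-1-\sum n_i^2\Big)\ge2(n^2-1)-(n-1)^2=(n-1)(n+3).$$
Thus $\sum d_\beta W(\beta)\ge(n-1)(n+3)$, while $\sum d_\beta=2n-2$.

(b) No $\pi\in\mathcal F$ maps a pair of distinct elements into its own orbital. So $\pi$ has at most one fixed point. The average number of fixed points over $\mathcal F$ is one, so $\pi$ has exactly one.

Let $O=O_\beta$. As $\beta$ is isolated,
\begin{equation}\label{module}
\text{for each }z\notin O,\text{ the pairs }(y,z)\text{ with }y\in O\text{ lie in one orbital.}
\end{equation}
Hence $O\cap\pi O\ne\emptyset$ only if the fixed point of $\pi$ is in $O$. There are $e|G|/n$ elements $\pi$ whose fixed point is in $O$, and $\sum_{\pi\in\mathcal F}|O\cap\pi O|=e^2|G|/n$. So each of these elements satisfies $\pi O=O$. The stabilizer of $O$ in $G$ therefore contains $G_y$ for $y\in O$, as well as $J$, and $O$ is a block. By L\"uroth's theorem $g=g_1\circ g_2$, where $g_2$ has degree $e$ and is totally ramified at $\beta$.

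Let $O'$ be the block arising from $\beta'$, translated by $G$ so that it contains some $y\in O$. Suppose that $O'\ne O$. Take $z\in O\setminus O'$, $z'\in O'\setminus O$, and $\pi\in\mathcal F$ fixing $y$. Then $\pi$ preserves both blocks, so $\pi z\in O\setminus O'$. By (\ref{module}) for $O'$ and $O$, the pairs $(y,z)$, $(z',z)$, $(z',\pi z)$ and $(y,\pi z)$ lie in one orbital, a contradiction. So the same $g_2$ is totally ramified at $\beta'$, and $K(g_2)=K(\rho^e)$. Separability gives $p\nmid e$, and $\rho^e$ has only two critical points.

(c) Here $\widehat G$ is $2$-transitive and both nontrivial orbitals have valency $(n-1)/2$. For $y\ne y'$, the number of $z$ with $(y,z)$ and $(y',z)$ in the same orbital is therefore constant. Counting triples shows that it is $(n-3)/2$. For $y,y'\in O_\beta$ this number is at least $n-W(\beta)$.
\end{proof}

We also need to know when wildly ramified points are linked.

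\begin{Lemma}\label{local}
Let $1<Q\le d$ be powers of $p$, and let $t$ be a local parameter at $g(\alpha)=g(\beta)$. Suppose that, in local parameters $u$ at $\alpha$ and $v$ at $\beta$,
$$t=u^Q+\kappa_\alpha u^{d+1}+O(u^{d+2}),\qquad t=v^Q+\kappa_\beta v^{d+1}+O(v^{d+2}),\qquad\kappa_\alpha\kappa_\beta\ne0.$$
\begin{enumerate}[(a)]
\item If $\kappa_\alpha\ne\kappa_\beta$, then $\alpha\not\sim\beta$.
\item There is exactly one nondiagonal branch at $(\alpha,\alpha)$.
\item If $d=Q$ and $\kappa_\alpha=\kappa_\beta$, then $I(\alpha,\beta)=2Q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $v=u+z$. In (a), the Newton polygon of the local equation is the single edge given by $z^Q+(\kappa_\beta-\kappa_\alpha)u^{d+1}$. In (b), after division by $z$, it is given by $z^{Q-1}+\kappa_\alpha u^d$. In both cases the two exponents are coprime, so the germ is irreducible.

For (c), blow up by $v=u(1+z)$. The strict transform is $z^Q+\kappa_\alpha u((1+z)^{Q+1}-1)+O(u^2)=0$. It meets $u=0$ only at the origin, where it has a node. Its two branches meet $u=0$ with multiplicities $1$ and $Q-1$. By Noether's formula the original branches meet with multiplicity $1\cdot(Q-1)+1=Q$.
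\end{proof}

If $e_\alpha=d_\alpha=Q$, then $t=az^Q(1+bz+\cdots)$ with $ab\ne0$, in any local parameter $z$ at $\alpha$. We then use the invariant $c_\alpha=a/b^Q=\kappa_\alpha^{-Q}$.

\begin{Th}\label{main}
Let $q$ be any prime power, and let $f$, $h$ and $s$ be as in (\ref{defg}), with $h^*/h$ nonconstant. Assume (\ref{large}). Assume also that $|s|\ge2$ and that $s$ is prime to the order of every zero of $h^*/h$; the latter holds whenever $h$ is squarefree. Then $f$ permutes $\gf_{q^2}$ if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item $\gcd(r,q-1)=\gcd(s,q+1)=1$;
\item $h$ has no root in $\mu_{q+1}$;
\item $h^*/h=w(x^s)$ for some $w\in\gf_{q^2}(x)$;
\item $xw(x)$ permutes $\mu_{q+1}$.
\end{enumerate}
In particular, $f$ is not a PP unless $h^*/h$ is a rational function of $x^s$.
\end{Th}
\begin{proof}
Given (iii), $g$ is the composite of $xw(x)$ and $x^s$, and Lemma \ref{basic} gives the equivalence. It remains to prove (iii) when $f$ is a PP.

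The zeros of $g$ are those of $h^*/h$ together with one of $0,\infty$, which has order $|s|$. By the coprimality assumption, $g$ is separable and this point is isolated. By Lemma \ref{weil}, $g$ is exceptional. Since $\sigma$ exchanges $0$ and $\infty$, Proposition \ref{key}(b) gives $g\in K(x^s)\cap\gf_{q^2}(x)=\gf_{q^2}(x^s)$.
\end{proof}

\section{The case of trinomials in even characteristic}

In this section $q=2^k$ and
$$f(x)=x^r\left(1+x^{\ell_0(q-1)}+x^{(\ell_0+m_0)(q-1)}\right),\qquad r\equiv\ell_0+m_0+s_0\pmod{q+1},$$
with $\ell_0,m_0>0$. Let $D=\gcd(s_0,\ell_0,m_0)$. We call $(s,\ell,m)=(s_0,\ell_0,m_0)/D$ the \emph{type}, and we identify $(s,\ell,m)$ with $(-s,m,\ell)$.

\begin{table}[htp]
\centering
\caption{The types of permutation trinomials over $\gf_{q^2}$, $q=2^k$}
\begin{tabular}{ccl|ccl}
\hline\hline
Row&$(s,\ell,m)$&Condition&Row&$(s,\ell,m)$&Condition\\\hline
1&$(s,\ell,\ell)$&$\gcd(s,q+1)=1$, $3\nmid\frac{q+1}{\gcd(\ell,q+1)}$&7&$(1,3,1)$&$2\mid k$\\
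2&$(0,1,2^j)$, $j\ge1$&$\gcd(2^j-1,q+1)=1$&8&$(1,1,5)$&$3\nmid k$\\
3&$(1,1,2^j-1)$, $j\ge2$&$\gcd(2^j+1,q+1)=1$&9&$(1,4,2)$&$3\nmid k$\\
4&$(0,2,5)$&$2\mid k$&10&$(1,6,2)$&$4\nmid k$\\
5&$(1,1,2)$&$3\nmid k$&11&$(1,4,6)$&$5\nmid k$\\
6&$(1,4,1)$&$2\mid k$, $3\nmid k$&12&$(1,2,8)$&$2\mid k$, $3\nmid k$\\
\hline\hline
\end{tabular}
\end{table}

\begin{Th}\label{tri}
\begin{enumerate}[(1)]
\item Suppose that the type is in Table I. Then, for every $k$, $f$ permutes $\gf_{q^2}$ if and only if $\gcd(r,q-1)=\gcd(D,q+1)=1$ and the condition in the table holds.
\item If the type is not in Table I and $q\ge4(|s|+\ell+m)^4$, then $f$ does not permute $\gf_{q^2}$.
\end{enumerate}
\end{Th}

For the rest of the section put $N=\ell+m$, $V=x^\ell$, $Y=x^m$ and
$$h=1+V+VY,\qquad h^*=1+Y+VY,\qquad g=x^sh^*/h.$$
The function attached to $f$ is $g(x^D)$. So $f$ is a PP if and only if the two gcd conditions hold, $h$ has no root in $\mu_{q+1}$, and $g$ permutes $\mu_{q+1}$. Passing to $(-s,m,\ell)$ replaces $g$ by $g(1/x)=1/g(x)$, which does not affect these conditions.

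Let $\omega\in\gf_4\setminus\gf_2$ and $\gamma=\gcd(\ell,m)$. Put $\delta=1$ if $\ell/\gamma\equiv m/\gamma\pmod3$, and $\delta=0$ otherwise. A \emph{common root} of $h$ and $h^*$ is a point with $V=Y=\omega^{\pm1}$. Such points exist exactly when $\delta=1$, and they are then the solutions of $x^\gamma=\omega^{\pm1}$. Every root of $h$ in $\mu_{q+1}$ is a common root.

We will use $\xi(x)=(\omega^2x+1)/(x+\omega^2)$, which has zero $\omega$ and pole $\omega^2$. Direct computation gives $\xi(1/x)=\xi(x)^{-1}$, $\xi(x^2)=\xi(x)^{-2}$, and
\begin{equation}\label{xi}
\xi(g)=\xi(x^\ell)\xi(x^{-m})\ \text{ if }s=0,\qquad \xi(g)^{-1}=\xi(x)\xi(x^N)\ \text{ if }s=\ell=1.
\end{equation}
The first two identities show that $\xi(\mu_{q+1})$ is $\mu_{q+1}$ for even $k$ and $\PP^1(\gf_q)$ for odd $k$.

\subsection{The types in Table I}

Permutation rational functions are known to arise from isogenies \cite{GMS,BT,Fan}. We show that Rows 8--12 arise in this way.

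\begin{Lemma}\label{ell}
Let $H$ be $x^3+x^2+1$, $x^4+x^3+1$ or $x^5+x^2+1$. Put $n=2\deg H+1$ and $g_n=x(H^*/H)^2$. Then $g_n$ permutes $\mu_{q+1}$ if and only if $\deg H\nmid k$. The same holds for $\PP^1(\gf_q)$.
\end{Lemma}
\begin{proof}
In each case $H^{*2}=H^2+HH'+xH'^2$, so $g_n=x+\theta+\theta^2$ with $\theta=xH'/H$. Let $\mathcal E$ be the elliptic curve $y^2+y=x+1/x$ with origin at $x=\infty$. Since $1/g_n(x)=g_n(1/x)$,
$$\psi(x,y)=\big(g_n(x),\,y+\theta(x)+\theta(1/x)\big)$$
is an endomorphism of $\mathcal E$ over $\gf_2$ of degree $n$.

As $\#\mathcal E(\gf_2)=4$, the Frobenius $\phi$ satisfies $\phi^2+\phi+2=0$. So $\phi$ acts on $\ker\psi$ as $3\in\gf_7$, as an element of order $8$ in $\gf_9$, or as $4$ or $6$ in $\gf_{11}$, respectively. Hence both maps $\phi^k\pm1$ are injective on $\ker\psi$ exactly when $\deg H\nmid k$.

The point $P_0$ with $x=0$ has order two, is fixed by $\psi$, and satisfies $x(P+P_0)=1/x(P)$. So $x^{-1}(\mu_{q+1})$ is the union of the two finite nonempty sets $\{P:(\phi^k\pm1)P=P_0\}$, each of which $\psi$ maps into itself. If $\deg H\nmid k$, then $\psi$ permutes both sets, so $g_n$ is onto $\mu_{q+1}$. Otherwise one of the sets contains three points with the same image, and these have at least two different $x$-coordinates. For $\PP^1(\gf_q)$, replace $P_0$ by the origin.
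\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}(1)]
In Row 1 we have $g=x^s$, and the second condition says that $h$ has no root in $\mu_{q+1}$. In the other rows $h$ has such a root exactly when $\delta=1$ and $k$ is odd.

In Rows 2 and 3, (\ref{xi}) gives $\xi(g)=\xi(x)^{\epsilon-(-2)^j}$, with $\epsilon=1$ and $\epsilon=-1$ respectively, and $\delta=1$ exactly when $\epsilon=(-1)^j$. So the condition is $\gcd((-2)^j-\epsilon,q+1)=1$ for even $k$. For odd $k$ it is $\epsilon\ne(-1)^j$, since $\gcd(2^j+1,q-1)=1$. Both agree with the table, because $\gcd(2^j-1,q+1)>1$ exactly when $v_2(j)>v_2(k)$, and $\gcd(2^j+1,q+1)>1$ exactly when $v_2(j)=v_2(k)$.

In Rows 4 and 7, $g$ is $\frac{x^7+x^5+1}{x^7+x^2+1}$ and $\frac{x^5+x^2+x}{x^4+x^3+1}$. Both permute $\mu_{q+1}$ for even $k$, by \cite{LH1} or \cite[Section 5]{LQW}. Odd $k$ fails because $h(\omega)=0$ in Row 4 and $g(\omega)=g(1)$ in Row 7.

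Rows 5 and 6 have the same $g$. In the coordinate $t=1/(x+1)$ it is $t^4+t^2+t$, and $\mu_{q+1}\setminus\{1\}$ is a coset of $\gf_q$. So $g$ permutes $\mu_{q+1}$ exactly when $3\nmid k$.

In Rows 9--12, $g$ is $g_7,g_9,g_{11},g_7$. In Row 8, the identity $\xi(x^3)=(\xi^3+\xi^2+1)/(\xi^3+\xi+1)$, where $\xi=\xi(x)$, and (\ref{xi}) give $\xi(g)^{-1}=g_7(\xi)$. Lemma \ref{ell} settles these five rows.
\end{proof}

\subsection{First reductions}

We turn to Theorem \ref{tri}(2). From now on $\ell\ne m$, (\ref{large}) holds, and $f$ is a PP. We must show that the type is in Table I.

If $\ell<m$, then $1+h^*/h=x^\ell/(1+x^\ell)+x^m+O(x^{m+1})$. Together with the symmetric statement for $\ell>m$, this shows that
\begin{equation}\label{prim}
h^*/h\in K(x^j)\ \text{ only if }\ j\mid\gamma.
\end{equation}
If $\gamma$ is odd, then at a root of $h$ the value of $xh'$ is $1$, $V$ or $VY$, so $h$ is squarefree. In general, every zero of $h^*/h$ therefore has order equal to the $2$-part of $\gamma$, which is prime to $s$. The proof of Theorem \ref{main} and (\ref{prim}) now give $|s|\le1$.

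So $g$ is separable (for $s=0$ use (\ref{prim})), and it is exceptional by Lemma \ref{weil}. For odd $\gamma$ its degree is $n=N+|s|-2\delta\gamma$. If $s=\pm1$, then $0$ and $\infty$ are unramified. We also have $e_1\ne2$, since otherwise $\sigma$ would fix the unique nondiagonal branch at $(1,1)$. Local expansions at $\alpha\in K^*$ will use $x=\alpha(1+z)$.

\begin{Lemma}\label{iso}
An isolated point $\alpha\ne1$ has odd index and lies in $\{0,\infty,\omega,\omega^2\}$.
\end{Lemma}
\begin{proof}
The points $1/\alpha\neq\alpha$ and $\alpha^2$ are isolated of the same index. Apply Proposition \ref{key}(b).
\end{proof}

\begin{Lemma}\label{two}
Suppose that all critical points lie in two fibres exchanged by $x\mapsto1/x$. Suppose that each consists of one unramified point and $\nu\ge1$ points with $e_\alpha=d_\alpha=Q$, a power of $2$. Let $\Lambda$ be the number of ordered pairs $\alpha\ne\beta$ of critical points in one fibre with $c_\alpha=c_\beta$. Then $Q=2$ and $\Lambda\ge\nu^2/2$.
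\end{Lemma}
\begin{proof}
Proposition \ref{key}(a) and Lemma \ref{local} give $4Q(\nu+\Lambda)\ge\nu Q(\nu Q+4)$. So $\nu^2>\Lambda\ge Q\nu^2/4$.
\end{proof}

\begin{Lemma}\label{special}
Suppose that $\xi(g)^{\pm1}=\tilde g:=\xi(x^\ell)\xi(x^M)$, where $M\neq0$ is even and prime to $\ell$. Write $|M|=QM'$ with $M'$ odd and $Q$ a power of $2$. The critical points in $K^*$ are among the zeros and poles of $\xi(x^M)$. These have $e_\alpha=d_\alpha=Q$, except that if $3\nmid\ell M$, then $\omega$ and $\omega^2$ have index $Q+1$ when $\ell\equiv M\pmod 3$ and $Q-1$ otherwise. If this last index exceeds $1$, then $\ell=M'=1$.
\end{Lemma}
\begin{proof}
The description follows from $d\tilde g/\tilde g=x^{\ell-1}dx/(x^{2\ell}+x^\ell+1)$ and $\xi(x^M)=\xi(x^{M'})^{\pm Q}$.

If the index $Q\pm1$ exceeds $1$, then $\omega$ and $\omega^2$ are isolated. By Proposition \ref{key}(b), $\tilde g$ is invariant under a M\"obius map $\tau$ of order at least $3$ fixing $\omega$ and $\omega^2$. Such a map cannot preserve $\{0,\infty\}$. If $\ell>1$, this set is the zero set of $d\tilde g/\tilde g$, so $\ell=1$. Now $\tau$ multiplies $\xi(x)$ by a constant, and hence also $\xi(x^{M'})$. If $M'>1$, the critical points of the latter are $0$ and $\infty$. So $M'=1$.
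\end{proof}

\subsection{The case $s=0$}

Here $\gamma=1$ and $g+1=(V+Y)/h$.

{\bfseries Case I: $\ell$ and $m$ are odd.} Since $e_1\ne2$, we have $4\mid\ell-m$. So $N\equiv2\pmod4$ and $N\ge6$. We compute
$$xh^2g'=(V+Y)(1+VY),\qquad g=x^{m-\ell}+\frac{(V+Y)(1+VY)}{Vh}.$$
The points $\alpha\in\mu_{N/2}\setminus\{1\}$ have index $2$ and distinct images $\alpha^{m-\ell}\ne1$. All other critical points lie over $1$. This contradicts Lemma \ref{iso}.

In the remaining cases we may take $\ell$ odd and $m$ even. We apply Lemma \ref{special} with $M=-m$. Either the type is in Row 2, or every critical point in $K^*$ has $e_\alpha=d_\alpha=Q$ and lies over $\omega^{\pm1}$. We assume the latter.

{\bfseries Case II: $\ell<m$.} Here $g=1+x^\ell+\cdots$ at $0$ and $g=1+x^{-\ell}+\cdots$ at $\infty$. So the branches of $\X$ at $(0,\infty)$ and $(\infty,0)$ are labelled by the value of $xy$ in $\mu_\ell$. Those at $(0,0)$ and $(\infty,\infty)$ are labelled by the value of $y/x$, the value $1$ giving the diagonal.

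Let $C$ be the component containing the branch at $(0,\infty)$ with label $1$. The function $y/x$ has a pole there, so it takes the value $1$ on some branch of $C$. That branch is centred at $(\alpha,\alpha)$ for a critical point $\alpha\in K^*$. By Lemma \ref{local}(b), $C$ is stable under $(x,y)\mapsto(y,x)$. This map and $\sigma$ both send our first branch to the branch at $(\infty,0)$ with label $1$. So $\sigma C=C$, a contradiction.

{\bfseries Case III: $\ell>m$.} The fibre over $1$ consists of $0$ and $\infty$, each of index $m$, and of unramified points, one of which is $1$. In particular $n>2m$. Critical points in $K^*$ have $W\le m$, and $0,\infty$ have $W\le2m$. So $n+3\le4m$ by Proposition \ref{key}(a).

Call $C_i$ \emph{large} if $n_i\ge m$, and \emph{small} otherwise. At most three components are large. If $\alpha\in K^*$ lies over $1$, then each of $(\alpha,0)$ and $(\alpha,\infty)$ carries a single branch, of degree $m$ over the $x$-line, so its component is large. The components through $(1,0)$ and $(1,\infty)$ are exchanged by $\sigma$. A third large component would be fixed, so there are exactly two.

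Suppose that a small component exists. The small orbitals form a $\widehat G$-invariant graph on $\Omega$ with no edge leaving $O_0\cup O_\infty$. Its connected components are blocks of some size $b>1$. They give $g=g_1\circ g_2$, where $g_2$ has degree $b$, commutes with $\sigma$, and has $\{0,\infty\}$ as a union of fibres. Since $g$ permutes $\mu_{q+1}$, so does $g_2$. If $g_2(0)=g_2(\infty)$, this value lies in $\mu_{q+1}$ and has no preimage there. Otherwise $g\in K(x^b)$, contrary to (\ref{prim}).

So Proposition \ref{key}(c) applies. As $m<(n+3)/2$, there is no critical point in $K^*$. Lemma \ref{special} then forces $m=2$ and $\ell\equiv2\pmod3$. Thus $\ell=n\le5$, and we obtain Row 4.

\subsection{The case $s=1$ with $\ell$ and $m$ odd}

Put $U=x^N$ and $M=\gcd(N,\ell-1)$. Write $N=jM$ and $\ell-1=iM$, so that $0\le i<j$ and $\gcd(i,j)=1$. Let $Q$ and $E$ be the $2$-parts of $N$ and $M$. We have
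\begin{equation}\label{oddodd}
h^2g'=1+U+U^2,\qquad g=x^{1-\ell}\left(1+U+\frac{1+U+U^2}{h}\right).
\end{equation}
A critical point $\alpha$ thus has $\alpha^{jM}=\omega^{\pm1}$ and $g(\alpha)=\alpha^{-(i+j)M}$. These two values determine $\alpha^M$. If two values of $\alpha^M$ occur in one fibre, their ratio has order dividing both $3j$ and $i+j$. So a fibre has at most $\epsilon M/E$ critical points, where $\epsilon=2$ if $3\mid i+j$ and $\epsilon=1$ otherwise.

The indices can be read from (\ref{oddodd}). If $E<Q$, all of them equal $E$. If $E=Q$, the index is $Q-1$ at common roots, and $Q$ or $Q+1$ elsewhere. In the latter situation the coefficient of $z^Q$ in $g/g(\alpha)$ lies in $\alpha^{-N}(1+1/h(\alpha))+\gf_2$. So index $Q+1$ requires $h(\alpha)\in\gf_4$, and hence $\alpha^\gamma=\omega^{\pm1}$ and $\delta=0$.

We claim that $j\le2$. Take $\beta$ with $W(\beta)\ge(n+3)/2=N/2+2-\delta\gamma$.
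\begin{itemize}
\item Suppose that $e_\beta=Q+1$. Since $g(\zeta x)=\zeta g(x)$ for $\zeta\in\mu_\gamma$, a fibre has at most two points of this index. So $N\le4Q$, and $j$ divides $N/Q\in\{1,3\}$. If $j=3$, then $M=Q$ and $\epsilon=1$, so $W(\beta)=Q+1$ is too small.
\item Otherwise $W(\beta)\le\epsilon M$. If $\delta=0$, then $j<2\epsilon$, and $j=3$ is impossible because it forces $\epsilon=1$. If $\delta=1$, then $N\ge8\gamma$, so $j<8\epsilon/3$. Apart from $j\le2$ this leaves only $j=5$, since $j=3,4$ force $\epsilon=1$. For $j=5$ we get $\gamma\mid5$ and $M\le2\gamma-4$, contrary to $5M\ge8\gamma$.
\end{itemize}

{\bfseries Case I: $j=1$.} Then $\ell=1$, and Lemma \ref{special} applies with $M=N\geq4$. If $N=Q$ we have Row 3, so let $N=QN'$ with $N'>1$. Then either $3\mid N'$, or $Q=2$ and $N'\equiv1\pmod3$. Lemma \ref{two} applies with $\nu=N'$ or $\nu=N'-1$ respectively. So $Q=2$, $3\mid\nu$ and $\tilde g=\xi(x)\xi(x^{N'})^{-2}$. At the double zeros of $\tilde g$, the invariant $c_\alpha$ is a fixed multiple of
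$$(\alpha+\omega)^3(\alpha+\omega^2)/\alpha^2.$$
Each value occurs at most four times. Hence $\nu^2/2\le\Lambda\le3\nu$, with equality on the right only if $4\mid\nu$. So $\nu=3$ and $N=6$, which is Row 8.

{\bfseries Case II: $j=2$.} Then $\ell=M+1$, $m=M-1$ and $n=2M+1$. With $u=x^{M/E}+1+x^{-M/E}$ we have
$$\frac1{g+1}=\frac1{x+1}+\frac1{u^E}.$$
The critical points are the zeros $\alpha$ of $u$, which are simple. Expanding at $\alpha$ gives
$$g+1=\left(u+(\alpha+1)^{-1/E}u^2\right)^E+(\alpha+\alpha^{-1})^{-1}u^{2E+1}+O(u^{2E+2}).$$
By Lemma \ref{local}(a), $\alpha$ can be linked only to $\alpha^{\pm1}$. So $2E\ge M+2$, and $M=E$.

The fibre over $1$ now consists of $1,\omega,\omega^2$, with indices $1,E,E$. Hence there are exactly two curves $C_i$, one through $(1,\omega)$ and one through $(1,\omega^2)$, and $\sigma$ exchanges them. Each meets the diagonal, so each is symmetric by Lemma \ref{local}(b). They define complementary, isomorphic, vertex-transitive graphs on $\Omega$.

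In one graph the vertex in $O_1$ has neighbourhood $O_\omega$. By Lemma \ref{local}(b), $J$ is $2$-transitive on $O_\omega$, so this set is a clique or is independent. If it is a clique, the graph is a disjoint union of cliques and $E+1\mid2E+1$, which is false. So neither graph has a triangle, and $n\le5$ by Ramsey's theorem. This is Row 7.

\subsection{The case $s=\pm1$ with $\ell+m$ odd}

We may take $\ell$ odd and $m$ even. Write $\{m,2\ell+m\}=\{A,B\}$ with $A\equiv2$ and $B\equiv0\pmod4$. Then
\begin{equation}\label{mixed}
h^2g'=x^{s-1}(1+x^A)(1+x^B),\qquad g=x^{N+s}\left(1+\frac{(1+x^A)(1+x^B)}{x^Nh}\right).
\end{equation}
Let $E$ and $Q$ be the $2$-parts of $N+s$ and $B$. Since $e_1\ne2$, we have $E\ge4$.

\begin{Lemma}
We have $E=Q=4$.
\end{Lemma}
\begin{proof}
Put $z=x+1$ and $w=x+y$. By (\ref{mixed}), $g=x^{N+s}+z^{Q+2}+z^{Q+3}+O(z^{Q+4})$, where $x^{N+s}=1+z^E+\cdots$ is a series in $z^E$. Write
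$$(g(x)+g(y))/w=\sum_{j\ge1}F_j(z)w^{j-1},\qquad F_j\in\gf_2[[z]].$$
Then $\ord F_1=Q+2$, $\ord F_2=Q$, and $\ord F_j\ge Q+2-j$ for $j<E$.

Consider the Newton polygon of the points $(j,\ord F_j)$. If $2E>Q+4$, its first edge joins $j=1$ to $j=2$. If $2E<Q+4$, then $\ord F_E=0$ and the first edge joins $j=1$ to $j=E$. In both cases no third point is on the edge. Its initial form is therefore a monomial times $z^{ac}+w^{bc}$, with $\gcd(a,b)=1$ and $c$ odd. So there is exactly one branch at $(1,1)$ on which $w^b/z^a$ has the value $1$.

This branch is fixed by Frobenius. It is also fixed by $(x,y)\mapsto(1/x,1/y)$, which sends $z$ to $z/x$ and $w$ to $w/(xy)$. So $\sigma$ fixes it, a contradiction. Hence $2E=Q+4$, which forces $E=Q=4$.
\end{proof}

Write $N+s=4r'$, $A=2A'$ and $B=4B'$. Then $r',A',B'$ are odd, $N=A'+2B'$, and $\gcd(A',B')=\gamma$ is prime to $r'$. By (\ref{mixed}), the critical points lie in $\mu_{A'}\cup\mu_{B'}$ and satisfy $g(\alpha)=\alpha^{4r'}$. Their indices are as follows.
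\begin{itemize}
\item On $\mu_\gamma$ we have $e_\alpha=4$ and $d_\alpha=6$.
\item On $\mu_{A'}\setminus\mu_\gamma$ we have $e_\alpha=d_\alpha=2$, except that common roots are unramified.
\item On $\mu_{B'}\setminus\mu_\gamma$, common roots have index $3$ and the other points have index $4$ or $5$. At these other points, the coefficient of $z^4$ in $g/g(\alpha)$ is $1+(V+V^{-1})/h$, evaluated at $\alpha$. It vanishes only if $Y=1$ and $V=\omega^{\pm1}$. So index $5$ occurs only on $\mu_{3\gamma}\setminus\mu_\gamma$, and at most twice in a fibre.
\end{itemize}

Put $a=\gcd(r',A')$ and $b=\gcd(r',B')$. Then $ab\mid r'$, $a\gamma\mid A'$ and $b\gamma\mid B'$. A fibre has at most $a$ critical points in $\mu_{A'}$ and at most $b$ in $\mu_{B'}$. If it has both kinds, it lies over $\mu_\gamma$ and contains a point of $\mu_\gamma$.

If $a=b=1$, all critical points are isolated. Lemma \ref{iso} gives $\gamma=1$ and $A',B'\in\{1,3\}$. Since $N+s\equiv4\pmod8$, the triple $(s,\ell,m)$ is $(1,1,2)$ or $(-1,1,4)$. These are Rows 5 and 6.

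Now let $ab>1$. The list above gives $W\le2a+4b-2$ at every critical point, so
\begin{equation}\label{ab}
4(a+2b)\ge N+8-2\delta\gamma.
\end{equation}
As $a+2b\le N/\gamma$, this implies $(4-\gamma)(N/\gamma-2)\ge0$. So $\gamma\le3$, and (\ref{ab}) gives $a+2b>r'\ge ab$. Hence $a=1$ or $b=1$, and in both cases $r'=ab$.

If $a=1$, then $2B'<N\le4b+1$ gives $B'=b$, $\gamma=1$ and $A'\ge2b-1\ge5$. The points of $\mu_{A'}\setminus\mu_3$ are then isolated, contrary to Lemma \ref{iso}.

If $b=1$, the points of $\mu_{B'}\setminus\mu_\gamma$ are isolated, so $B'\in\{1,3\}$. From $A'+2B'=4a-s$ we get $A'=3a$ and $a=2B'+s$. Three triples remain.
\begin{itemize}
\item For $(1,7,4)$, the point $1$ is isolated of index $4$, but $n=10$. This contradicts Proposition \ref{key}(b).
\item For $(-1,9,12)$, inequality (\ref{ab}) reads $28\ge29$.
\item For $(1,15,12)$, we have $n=28$. Each of the three ramified fibres has one critical point of index $4$ and six of index $2$. The bound $I(\alpha,\beta)\le\min(e_\alpha d_\beta,e_\beta d_\alpha)$ gives
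$$\sum I\le3(24+12\cdot8+36\cdot4)=792<27\cdot31,$$
contrary to Proposition \ref{key}(a).
\end{itemize}

\subsection{The case $s=1$ with $\ell$ and $m$ even}

We change notation and write the type as $(1,Q\ell,Qm)$, where $Q\ge2$ is a power of $2$ and $\gamma=\gcd(\ell,m)$ is odd. The symbols $N,h,V,Y$ refer to the new $\ell$ and $m$. Then $g=x(h^*/h)^Q$ and $dg/g=dx/x$. Lemma \ref{two} applies with $\nu=N-2\delta\gamma$, so $Q=2$ and $\Lambda\ge\nu^2/2$.

At a pole $\alpha\in K^*$ we have $Y=(1+V)/V$. With the parameter $t=1/g$ we find
\begin{equation}\label{calpha}
c_\alpha=\frac{\alpha h'(\alpha)^2}{h^*(\alpha)^2}=\frac{\Psi(V)}{\alpha},\qquad\Psi(T)=\frac{T^2Z(T)^2}{(T^2+T+1)^2},
\end{equation}
where $Z(T)=1$, $T$ or $1+T$ according as $m$, $N$ or $\ell$ is even.

Divide these $\nu$ poles into classes according to $c_\alpha$. Since $\Lambda\ge\nu^2/2$, the largest class has size $\lambda>\nu/2$. From $c_{\zeta\alpha}=\zeta^{-1}c_\alpha$ for $\zeta\in\mu_\gamma$ we get $\gamma=1$. From $c_{\alpha^2}=c_\alpha^2$ we see that the largest class has $c_\alpha=1$, and that every other class has size at most $(\nu-\lambda)/2$. Every class has size at least $2$ by Lemma \ref{iso}. So if $\lambda<\nu$, then $\nu\ge\lambda+4$ and
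$$\nu^2/2\le\lambda^2+(\nu-\lambda)^2/2-\nu,\quad\text{that is,}\quad2\nu(\lambda+1)\le3\lambda^2.$$
It follows that
\begin{equation}\label{lower}
\lambda=\nu,\qquad\text{or}\qquad\lambda\ge11\ \text{ and }\ 2\nu\le3\lambda-3.
\end{equation}

Next we bound $\lambda$ from above. Choose $i_1\ell-j_1m=1$ with $1\le i_1\le m$ and $0\le j_1<\ell$. Put $i_2=m-i_1$, $j_2=\ell-j_1$, $L_1=i_1+j_1$ and $L_2=i_2+j_2=N-L_1$. At each of our poles,
$$\alpha=V^{L_1}(1+V)^{-j_1}=V^{-L_2}(1+V)^{j_2}.$$
So $V$ determines $\alpha$, and each of the functions
$$\Phi_1=\Psi\,T^{-L_1}(1+T)^{j_1},\qquad\Phi_2=\Psi\,T^{L_2}(1+T)^{-j_2}$$
takes the value $1$ at least $\lambda$ times.

The orders $(o_0,o_1,o_\infty)$ of $\Psi$ at $0,1,\infty$ are $(2,0,2)$, $(4,0,0)$ or $(2,2,0)$ in the three cases. Counting poles, with $y^+=\max(y,0)$, gives
$$\deg\Phi_1=4+(L_1-o_0)^+,\qquad\deg\Phi_2=4+(j_2-o_1)^++(i_2-o_\infty)^+.$$
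We have $j_2\ge1$, and $i_2\ge1$ if $m$ is even. So $\deg\Phi_2\le L_2+o_0+1$, with equality only if $o_0=2$. For $\lambda\ge5$ we conclude that
\begin{equation}\label{upper}
2\lambda\le N+5,\quad\text{with equality only if }L_1=\lambda-2.
\end{equation}

Suppose that $\lambda<\nu$. Since $N\le\nu+2$, (\ref{lower}) and (\ref{upper}) force $\lambda=11$, $N=17$, $\delta=1$ and $L_1=9$. But $L_1\ell\equiv1\pmod N$ then gives $(\ell,m)=(2,15)$, for which $\delta=0$.

So $\lambda=\nu$. By (\ref{upper}), $N\le5$ if $\delta=0$, and $N\le9$ if $\delta=1$. By (\ref{calpha}), $h/\gcd(h,h^*)$ divides $x^{2\ell+1}+x^{2m+1}+x^{2j}$, where $j=0,\ell,N$ in the three cases. After removing powers of $x$, this trinomial is as follows for the twelve possible pairs $(\ell,m)$.
\begin{center}
\begin{tabular}{cl|cl|cl}
$(2,1)$&$x^3+x^2+1$&$(1,2)$&$x^5+x^3+1$&$(2,5)$&$x^9+x^6+1$\\
$(3,1)$&$x^4+x^3+1$&$(1,3)$&$x^5+x+1$&$(5,2)$&$x^{11}+x^5+1$\\
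$(2,3)$&$x^5+x^2+1$&$(3,2)$&$x^7+x^5+1$&$(1,7)$&$x^{13}+x+1$\\
$(1,4)$&$x^9+x^3+1$&$(4,1)$&$x^7+x^6+1$&$(7,1)$&$x^{12}+x^{11}+1$
\end{tabular}
\end{center}
Reduction modulo $h$ shows that the divisibility holds only in the first column. These pairs give Rows 9--12, and the proof of Theorem \ref{tri} is complete.\hfill$\square$

\section{The case of binomials}

Here $q$ is any prime power and $h=1+ax^N$. If $a^{q+1}=1$, then $g$ is a monomial, and this case was settled in \cite{Z13}.

\begin{Th}\label{bin}
Let $a\in\gf_{q^2}^*$ with $a^{q+1}\ne1$. Assume (\ref{large}) and $\gcd(s,N)=1$. If $x^r(1+ax^{N(q-1)})$ permutes $\gf_{q^2}$, then one of the following holds:
\begin{enumerate}[(i)]
\item $N=1$ and $s=0$;
\item $N=2$, $s=\pm1$ and $q$ is odd;
\item $N=4$, $s=\pm1$ and $q\equiv1\pmod4$.
\end{enumerate}
Without the assumption $\gcd(s,N)=1$, the same holds for $(s,N)/\gcd(s,N)$.
\end{Th}
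\begin{proof}
We use only that $g$ permutes $\mu_{q+1}$, and that $N+s$ is odd when $q$ is odd, which follows from $\gcd(r,q-1)=1$. Both properties survive division by $\gcd(s,N)$, so we assume that this gcd is $1$.

The function $h^*/h$ has degree one in $x^N$, and the order of each of its zeros divides $N$. The proof of Theorem \ref{main} gives $|s|\le1$, and $s=0$ gives (i). Replacing $g$ by a multiple of $1/g$ if necessary, we may assume that
$$g=x\,\frac{x^N+a^q}{1+ax^N}.$$
Then $n=N+1$ and $g(\zeta x)=\zeta g(x)$ for $\zeta\in\mu_N$. Proposition \ref{key}(a) excludes $N=1$.

Suppose that $N$ has $p$-part $Q>1$. The zeros $\alpha\ne0$ of $g$ form one $\mu_N$-orbit, and they satisfy $e_\alpha=d_\alpha=Q$ and $c_{\zeta\alpha}=\zeta c_\alpha$. So they are isolated. They are not in $\mu_{q+1}$, which contradicts Proposition \ref{key}(b).

Thus $p\nmid N$. With $U=ax^N$ and $b=a^{q+1}\in\gf_q$ we have
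$$ah^2g'=U^2+\big(N+1-(N-1)b\big)U+b.$$
Neither $0$ nor $\infty$ is a critical value, so each root $U$ contributes at most one critical point to a fibre. If the root is double, all $N$ critical points are isolated of the same index, and $N\le2$. For $p=2$ the root is double and $N$ is odd, so $p\ne2$. Hence $N$ is even. If the roots are distinct, all critical points have index $2$. Then $W\le4$, so $N\le4$.

Let $N=4$. The roots $U_1,U_2$ are distinct, so the discriminant $(9b-25)(b-1)$ is nonzero. Some fibre must contain two critical points. So $a^5g^4=UT^4$, where $T=(U+b)/(U+1)$, takes the same value at $U_1$ and $U_2$. At these roots $T_i=(3b-U_i)/4$, whence $T_1+T_2=(3b+5)/4$ and $T_1T_2=b$. Therefore
$$0=64\,\frac{U_1T_1^4-U_2T_2^4}{T_1-T_2}=(9b-25)\big((b+3)^2+16\big).$$
So $-1$ is a square in $\gf_q$.
\end{proof}

\section{Comparison with known results}

The trinomials of Section 3 are usually written as $x+x^{u(q-1)+1}+x^{v(q-1)+1}$, with fractions $u,v$ read modulo $q+1$. Table II gives a pair for each row of Table I, with the earliest sources known to us. As far as we know, Row 11 first appeared as a conjecture.

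\begin{table}[htp]
\centering
\caption{The rows of Table I in the literature}
\begin{tabular}{ccl|ccl}
\hline\hline
Row&$(u,v)$&Ref.&Row&$(u,v)$&Ref.\\\hline
1&$(u,-u)$&\cite{DQ}&7&$(3,-1)$&\cite{LH1,LQLF}\\
2&$(2^j,-1)/(2^j-1)$&\cite{LH2}&8&$(1/7,6/7)$&\cite{LQCL}\\
3&$(1,2^j)/(2^j+1)$&\cite{LH2}&9&$(4,-2)$&\cite{LQLF}\\
4&$(-2/3,5/3)$&\cite{LH1}&10&$(2/7,8/7)$&\cite{LQCL,DeZ}\\
5&$(1,-1/2)$&\cite{LQC,GS}&11&$(4/11,10/11)$&\cite{DeZ,GHV}\\
6&$(2,-1/2)$&\cite{LQLF}&12&$(-2/7,8/7)$&\cite{DeZ}\\
\hline\hline
\end{tabular}
\end{table}

We claim none of these rows as a new construction. The new statement is that \emph{there are no others}. Fixed distinct nonzero rationals $u,v$ determine a type independent of $k$. So they give a PP for infinitely many $k$ only if that type is in Table I. To our knowledge, the earlier classifications \cite{DZ1,DZ2,TF1} cover only types of small degree or of the special shape recalled in Section 1.

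The last two entries of \cite[Table V]{LQW} were not explained by the method of that paper. They are Rows 8 and 10, and Lemma \ref{ell} derives both from endomorphisms of one elliptic curve.

Hou and Pallozzi Lavorante \cite[Question 1.8]{HL} fixed $r\ge1$ and $N\ge2$, and considered permutation binomials $x^r(x^{N(q-1)}+a)$ with $N\mid q+1$ and $a^{q+1}\ne1$. They asked whether, for large $q$, each is equivalent to one with $(r,N)=(1,2)$. In their setting the permutation property forces $\gcd(r,N)=1$. Theorem \ref{bin} with $s=r-N$ leaves only $(r,N)=(1,2)$ and $(3,2)$, and these are shown to be equivalent in \cite[Section 2]{HL}. So the answer is yes.

\section{Conclusion}

The criterion of \cite{LQW} exchanges one permutation problem for another. For large $q$ we have solved that problem for all trinomials with coefficients $1$ in even characteristic, and we have determined the possible exponents of binomials. For squarefree $h\in\gf_{q^2}[x]$ with any number of terms, we have reduced it to $s\in\{-1,0,1\}$.

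Unlike the criterion of \cite{LQW}, our necessary conditions require (\ref{large}), so they do not cover reduced exponents larger than about $q^{1/4}$. We have also not classified the trinomials with arbitrary coefficients and $|s|\le1$.

\begin{thebibliography}{99}
\bibitem{AP} Y. Aubry, M. Perret, A Weil theorem for singular curves, in: \emph{Arithmetic, Geometry and Coding Theory}, de Gruyter, 1996, 1--7.
\bibitem{BT} G. Bisson, M. Tibouchi, Constructing permutation rational functions from isogenies, \emph{SIAM J. Discrete Math.}, 32 (2018).
\bibitem{Cohen} S. D. Cohen, The distribution of polynomials over finite fields, \emph{Acta Arith.}, 17 (1970), 255--271.
\bibitem{DeZ} H. Deng, D. Zheng, More classes of permutation trinomials with Niho exponents, \emph{Cryptogr. Commun.}, 11 (2019).
\bibitem{DQ} C. Ding, L. Qu, Q. Wang, J. Yuan, P. Yuan, Permutation trinomials over finite fields with even characteristic, \emph{SIAM J. Discrete Math.}, 29 (2015), 79--92.
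\bibitem{DZ1} Z. Ding, M. E. Zieve, Low-degree permutation rational functions over finite fields, \emph{Acta Arith.}, 202 (2022).
\bibitem{DZ2} Z. Ding, M. E. Zieve, Determination of a class of permutation quadrinomials, arXiv:2203.04216.
\bibitem{Fan} X. Fan, Rational functions with genus-one Galois closure over finite fields: structure, exceptionality, and arithmetic classification, arXiv:2608.24744.
\bibitem{GHV} K. Garg, S. U. Hasan, C. K. Vishwakarma, New classes of permutation trinomials over finite fields with even characteristic, preprint, 2025.
\bibitem{GS} R. Gupta, R. K. Sharma, Some new classes of permutation trinomials over finite fields with even characteristic, \emph{Finite Fields Appl.}, 41 (2016), 89--96.
\bibitem{GMS} R. M. Guralnick, P. M\"uller, J. Saxl, The rational function analogue of a question of Schur and exceptionality of permutation representations, \emph{Mem. Amer. Math. Soc.}, 162 (2003).
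\bibitem{GTZ} R. M. Guralnick, T. J. Tucker, M. E. Zieve, Exceptional covers and bijections on rational points, \emph{Int. Math. Res. Not.}, 2007.
\bibitem{HL} X. Hou, V. Pallozzi Lavorante, New results on permutation binomials of finite fields, arXiv:2111.06533.
\bibitem{JMW} H. Janwa, G. McGuire, R. M. Wilson, Double-error-correcting cyclic codes and absolutely irreducible polynomials over GF(2), \emph{J. Algebra}, 178 (1995), 665--676.
\bibitem{LQC} K. Li, L. Qu, X. Chen, New classes of permutation binomials and permutation trinomials over finite fields, \emph{Finite Fields Appl.}, 43 (2017), 69--85.
\bibitem{LQCL} K. Li, L. Qu, X. Chen, C. Li, Permutation polynomials of the form $cx+\mathrm{Tr}_{q^l/q}(x^a)$ and permutation trinomials over finite fields with even characteristic, \emph{Cryptogr. Commun.}, 10 (2018).
\bibitem{LQLF} K. Li, L. Qu, C. Li, S. Fu, New permutation trinomials constructed from fractional polynomials, arXiv:1605.06216.
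\bibitem{LQW} K. Li, L. Qu, Q. Wang, New constructions of permutation polynomials of the form $x^rh(x^{q-1})$ over $\gf_{q^2}$, arXiv:1708.01165.
\bibitem{LH1} N. Li, T. Helleseth, Several classes of permutation trinomials from Niho exponents, \emph{Cryptogr. Commun.}, 9 (2017).
\bibitem{LH2} N. Li, T. Helleseth, New permutation trinomials from Niho exponents over finite fields with even characteristic, arXiv:1606.03768.
\bibitem{PL} Y. H. Park, J. B. Lee, Permutation polynomials and group permutation polynomials, \emph{Bull. Aust. Math. Soc.}, 63 (2001), 67--74.
\bibitem{TF1} Z. Tang, X. Fan, Shifted dihedral isogeny quotients and the classification of exceptional rational functions of degree five, arXiv:2607.05075.
\bibitem{TF2} Z. Tang, X. Fan, A complete classification of permutation binomials of the form $X^r(X^{2(q-1)}+a)$ over finite fields, arXiv:2611.14162.
\bibitem{Wang} Q. Wang, Cyclotomic mapping permutation polynomials over finite fields, in: \emph{Lect. Notes Comput. Sci.}, vol. 4893, Springer, 2007, 119--128.
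\bibitem{Z09} M. E. Zieve, On some permutation polynomials over $\gf_q$ of the form $x^rh(x^{(q-1)/d})$, \emph{Proc. Amer. Math. Soc.}, 137 (2009), 2209--2216.
\bibitem{Z13} M. E. Zieve, Permutation polynomials on $\gf_q$ induced from R\'edei function bijections on subgroups of $\gf_q^*$, arXiv:1310.0776.
\end{thebibliography}
\end{document}
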